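\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{informal}{Theorem}

\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\OPT}{\mathit{OPT}}

\begin{document}

\title{Comparing Payments:\\ A Short Proof of the Relax-and-Round Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An approximation algorithm becomes a mechanism once it is run on bids and the
agents are charged what they bid. D\"utting, Kesselheim, and Tardos proved that
this works well for relax-and-round algorithms: if solving the relaxation gives
a $(\lambda,\mu)$-smooth mechanism, then adding an $\alpha$-approximate
oblivious rounding step gives a $(\lambda/(2\alpha),\mu)$-smooth one. Their
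proof passes through an auxiliary VCG mechanism.

We prove the same theorem in a few lines, from the definitions alone. The
argument compares payments before and after rounding, and it compares two
optimal solutions of the relaxation. It needs no auxiliary mechanism, and it
applies unchanged to weakly monotone rules for which truthful payments do not
exist. It also shows that the rounding may look at the bids, as long as it
preserves a $1/\alpha$ fraction of every agent's payment.
\end{abstract}

\section{Introduction}

A standard way to attack a hard allocation problem is to enlarge the set of
feasible solutions, optimize over the larger set, and round the result. When the
objective is assembled from bids, the approximation ratio of such an algorithm
speaks only about declared welfare. What we care about is the true welfare once
the agents have adapted their bids to the algorithm, and this is measured by the
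Price of Anarchy.

D\"utting, Kesselheim, and Tardos \cite{DKT} connected the two quantities. They
showed that if the relaxation has Price of Anarchy $\beta$ by a smoothness
argument, then $\alpha$-approximate oblivious rounding leads to a Price of
Anarchy of at most $2\alpha\beta$. They used this connection to obtain
mechanisms for packing integer programs, unsplittable flow, the maximum
traveling salesman problem, and combinatorial auctions.

Why should rounding respect incentives at all? Utility is value minus payment.
Rounding comes with a lower bound on each of the two, which says nothing about
their difference. The purpose of this note is to get past this obstacle with as
little machinery as possible.

\subsection{Our Contributions}

We give a direct proof of the main theorem of \cite{DKT}, with the same
hypotheses and the same constants.

\begin{informal}[Main Theorem of \cite{DKT}, informal]
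Appending an $\alpha$-approximate oblivious rounding step to a
$(\lambda,\mu)$-smooth pay-your-bid welfare maximizer produces a
$(\lambda/(2\alpha),\mu)$-smooth mechanism.
\end{informal}

\paragraph{The Argument.}
We reason about payments. An agent who bids half her value has utility equal to
her payment. Rounding keeps a $1/\alpha$ fraction of every payment. Finally, in
the relaxation, the payment for a bid $h_i$ is at least the utility that an agent
with valuation $h_i$ can get from any bid. The last fact follows by playing two
optimal solutions off against each other.

\paragraph{What Is No Longer Needed.}
The proof in \cite{DKT} has two stages. The first (their Lemma~1) introduces a
third mechanism, namely VCG on the relaxation. It invokes three properties of
that mechanism: it is truthful, its payments are non-negative, and they are at
most the bids. The outcome is a second smoothness statement for the relaxation.
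The second stage (their Theorem~$3'$) carries this statement through the
rounding, by applying obliviousness once to the true valuations and once to the
bids.

Our proof has no third mechanism and no intermediate smoothness statement, and
it applies the rounding guarantee only to bids that are actually submitted.
Section~\ref{sec:extensions} confirms that these ingredients are really gone:
the same proof covers outcome rules that no payments can make truthful, and
rounding schemes that are not oblivious. There we also show, by a separate short
calculation, how to improve the factor $2$ to $e/(e-1)$.

\subsection{Related Work}

The closest work is \cite{DKT}, which contains the only earlier proof of the
theorem that we know of. Our numbering and comparisons refer to the arXiv
version; we have not compared with the text of the journal version. We keep two
ideas from that proof: deviating to half the value, and invoking smoothness at
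the halved valuations. The inequality $h_i(x)\ge h_i(y)-c_i(y)$ in
\eqref{eq:chain} below also appears there, as the conclusion of the VCG argument.
Our contribution is to get it in one step and to reduce everything else to a
comparison of payments.

The step we use instead is the textbook verification that welfare maximizers are
\emph{weakly monotone}; see Rochet \cite{Rochet} and Bikhchandani et
al.~\cite{BCLMNS} for this property and its role in truthful implementation.

Lucier and Borodin \cite{LB} turned approximation ratios into Price of Anarchy
bounds for greedy algorithms. Smoothness is due to Roughgarden
\cite{Roughgarden} and, for mechanisms, to Syrgkanis and Tardos \cite{ST}.
Half-value bids are a standard device in this area \cite{RST}; in particular,
Babaioff et al.~\cite{BLNP} use them to analyze declared welfare maximizers.
Agent-by-agent rounding guarantees are familiar from work of Feige
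\cite{Feige}. Feige, Feldman, and Talgam-Cohen \cite{FFT} characterize the
approximation ratios that oblivious rounding can reach.

\section{Preliminaries}
\label{sec:prelims}

We work in the model of \cite{DKT}.

\paragraph{Relaxation and Rounding.}
A problem $\Pi$ has outcome set $\Omega$, and its relaxation $\Pi'$ has outcome
set $\Omega'\supseteq\Omega$. Each agent $i\in N=\{1,\dots,n\}$ has a class $V_i$
of functions $\Omega'\to\mathbb{R}_{\ge0}$, which serve both as her valuations
and as her bids. As is implicit in \cite{DKT}, each $V_i$ is closed under
halving. For a profile $v$ we write
\[
  \OPT(v)=\max_{x\in\Omega}\sum_{i\in N}v_i(x),
  \qquad
  \OPT'(v)=\max_{x\in\Omega'}\sum_{i\in N}v_i(x),
\]
so that $\OPT'(v)\ge\OPT(v)$. An \emph{$\alpha$-approximate oblivious rounding
scheme} is a randomized map $R\colon\Omega'\to\Omega$ with
$\alpha\,\Ex{w(R(x))}\ge w(x)$ for all $x\in\Omega'$, $i\in N$, and $w\in V_i$.

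\paragraph{Pay-Your-Bid Mechanisms.}
A possibly randomized outcome rule $f$ determines a \emph{pay-your-bid
mechanism} $M=(f,p)$. Its expected payments and utilities at a bid profile $b$
are
\[
  p_i(b)=\Ex{b_i(f(b))},
  \qquad
  u_i(b,v_i)=\Ex{v_i(f(b))}-p_i(b).
\]
We write $M'=(f',p')$ and $u'_i$ for the corresponding objects in the
relaxation. The rule $f'$ is an \emph{exact declared welfare maximizer} if
$f'(b)$ always maximizes $\sum_i b_i$ over $\Omega'$. We say that $M$ is
\emph{obtained from $M'$ through $R$} if $f(b)=R(f'(b))$.

Ties may be broken in any way. Our notation treats $f'$ as deterministic. If it
breaks ties at random, then \eqref{eq:exchange} below holds for every
realization, and one takes expectations over $x$ and $y$ in \eqref{eq:chain}.

\paragraph{Smoothness.}
Let $\lambda,\mu\ge0$. Following \cite{ST}, we call $M$
\emph{$(\lambda,\mu)$-smooth} if there are possibly randomized deviations
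$c_i=c_i(v,b_i)\in V_i$ such that, for all profiles $v$ and $b$,
\[
  \sum_{i\in N}\Ex{u_i((c_i,b_{-i}),v_i)}
  \;\ge\;\lambda\,\OPT(v)-\mu\sum_{i\in N}p_i(b).
\]
For $M'$ the definition is read with $u'_i$, $p'_i$, and $\OPT'$. If the choice
$c_i=v_i/2$ works, we say that the mechanism is smooth \emph{with half-value
deviations}.

\section{Oblivious Rounding Preserves Smoothness}
\label{sec:main}

This section contains the whole proof. It relies on no outside result.

\begin{theorem}[Main Result; Theorem~3 of \cite{DKT}]\label{thm:main}
Let $M'=(f',p')$ be a $(\lambda,\mu)$-smooth pay-your-bid mechanism for $\Pi'$
whose outcome rule is an exact declared welfare maximizer. Let $M=(f,p)$ be the
pay-your-bid mechanism for $\Pi$ obtained from $M'$ through an
$\alpha$-approximate oblivious rounding scheme. Then $M$ is
$(\lambda/(2\alpha),\mu)$-smooth, with half-value deviations.
\end{theorem}

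\begin{proof}
Applied to an agent's own bid, the rounding guarantee says that
\begin{equation}\label{eq:pay}
  \alpha\,p_i\;\ge\;p'_i
  \qquad\text{for every agent $i$, at every bid profile.}
\end{equation}
Fix $v$ and $b$, and put $h=v/2$. For an agent $i$ and any bid $c_i$, let
$x=f'(h_i,b_{-i})$ and $y=f'(c_i,b_{-i})$. By the optimality of $x$ and then of
$y$,
\begin{equation}\label{eq:exchange}
  h_i(x)-h_i(y)\;\ge\;\sum_{j\ne i}\bigl(b_j(y)-b_j(x)\bigr)
  \;\ge\;c_i(x)-c_i(y).
\end{equation}
Using $v_i-h_i=h_i$, then \eqref{eq:pay}, and then \eqref{eq:exchange} with
$c_i(x)\ge0$, we get
\begin{equation}\label{eq:chain}
  \alpha\,u_i((h_i,b_{-i}),v_i)=\alpha\,p_i(h_i,b_{-i})
  \ge h_i(x)\ge h_i(y)-c_i(y)=u'_i((c_i,b_{-i}),h_i).
\end{equation}
Let the $c_i$ be the deviations that smoothness of $M'$ provides for valuations
$h$ and bids $b$. Take expectations in \eqref{eq:chain}, sum over $i$, and use
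\eqref{eq:pay} at $b$:
\[
  \alpha\sum_{i\in N}u_i((h_i,b_{-i}),v_i)
  \ge\lambda\,\OPT'(h)-\mu\sum_{i\in N}p'_i(b)
  \ge\frac{\lambda}{2}\,\OPT(v)-\alpha\mu\sum_{i\in N}p_i(b).
\]
Dividing by $\alpha$ proves the theorem.
\end{proof}

The applications in \cite{DKT} use a variant that assumes half-value deviations
from the start and saves the factor $2$. It is contained in the first half of
\eqref{eq:chain}.

\begin{theorem}[Theorem~$3'$ of \cite{DKT}]\label{thm:half}
If, in Theorem~\ref{thm:main}, $M'$ is $(\lambda,\mu)$-smooth with half-value
deviations, then $M$ is $(\lambda/\alpha,\mu)$-smooth with half-value deviations.
\end{theorem}

\begin{proof}
Stop \eqref{eq:chain} at $h_i(x)$, which equals $u'_i((h_i,b_{-i}),v_i)$. By
assumption these terms sum to at least $\lambda\,\OPT'(v)-\mu\sum_i p'_i(b)$.
By \eqref{eq:pay}, this is at least $\lambda\,\OPT(v)-\alpha\mu\sum_i p_i(b)$.
\end{proof}

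For completeness we add the standard passage from smoothness to the Price of
Anarchy \cite{ST,RST}. The hypothesis below holds at Nash, Bayes-Nash, and coarse
correlated equilibria, because the bid $v_i/2$ depends only on the agent's own
valuation.

\begin{corollary}[Corollary~1 of \cite{DKT}]
In the setting of Theorem~\ref{thm:main}, let $\lambda>0$ and
$\beta=\max(1,\mu)/\lambda$. Let $(v,b)$ be random, with all expectations finite,
and suppose that $\Ex{u_i(b,v_i)}\ge\Ex{u_i((v_i/2,b_{-i}),v_i)}$ for all $i$.
Then the expected welfare of $M$ is at least $\Ex{\OPT(v)}/(2\alpha\beta)$.
\end{corollary}

\begin{proof}
The expected welfare is $U+P$, where $U$ is the expected total utility and
$P\ge0$ is the expected total payment. Half-value bids never yield negative
utility, so $U\ge0$. Hence Theorem~\ref{thm:main} gives
$\max(1,\mu)(U+P)\ge U+\mu P\ge\frac{\lambda}{2\alpha}\Ex{\OPT(v)}$.
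\end{proof}

In the setting of Theorem~\ref{thm:half}, the same lines give $\alpha\beta$ in
place of $2\alpha\beta$.

\section{Extensions}
\label{sec:extensions}

Nothing in this section is needed for the results above. Call $f'$
\emph{weakly monotone} if the leftmost expression in \eqref{eq:exchange} is at
least the rightmost one for all $i$, $b_{-i}$, and $h_i,c_i\in V_i$. The proof of
Theorem~\ref{thm:main} uses optimality only through this inequality, and rounding
only through \eqref{eq:pay}. It has therefore already established the following.

\begin{theorem}\label{thm:general}
Let $M'$ be a $(\lambda,\mu)$-smooth pay-your-bid mechanism for $\Pi'$ with a
weakly monotone outcome rule. Then every pay-your-bid mechanism $M$ for $\Pi$
that satisfies \eqref{eq:pay} is $(\lambda/(2\alpha),\mu)$-smooth.
\end{theorem}

\paragraph{Rules without Truthful Payments.}
It is remarked in \cite[Section~8]{DKT} that $f'$ may be any truthfully
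implementable rule. Such rules are weakly monotone, as one sees by adding the two
incentive constraints between $h_i$ and $c_i$. So Theorem~\ref{thm:general}
covers them.

It covers more, as a version of the classical rotation example shows. Take one
agent with linear valuations on $\Omega'=[0,1]^2$, given by coefficients
$(s,t)\in[0,1]^2$, and let $f'(s,t)=(1-t/2,\,(1+s)/2)$. A change of bid is
orthogonal to the change of outcome that it causes, so $f'$ is weakly monotone.
The zero bid obtains $(1,1/2)$ for free, so $M'$ is $(1/2,0)$-smooth. But the
incentive constraints of the types $(0,0)$, $(1,0)$, and $(0,1)$ would force any
truthful payments $\pi$ to satisfy, in this order,
\[
  \pi(0,1)\;\ge\;\pi(0,0)\;\ge\;\pi(1,0)\;\ge\;\pi(0,1)+\tfrac12 .
\]
Thus no mechanism can play the part of VCG here.

\paragraph{Rounding That Reads the Bids.}
From now on, assume that each $V_i$ is closed under multiplication by numbers in
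$[0,1]$. Condition \eqref{eq:pay} allows the rounding to depend on $b$. If
running time is ignored, this lets us take $\alpha$ to be the integrality gap.
The proof is the usual duality argument, in the spirit of \cite{CV,FFT}.

\begin{proposition}
Suppose that $\Omega$ is finite and that $\OPT'(v)\le\alpha\,\OPT(v)$ for all
$v$. Then for every pay-your-bid mechanism $M'$ for $\Pi'$, some pay-your-bid
mechanism $M$ for $\Pi$ satisfies \eqref{eq:pay}.
\end{proposition}

\begin{proof}
Fix $b$. Consider the finite zero-sum game in which the maximizer picks
$x\in\Omega$, the minimizer picks $i\in N$, and the payoff is
$\alpha b_i(x)-p'_i(b)$. For a mixed strategy $q$ of the minimizer, put
$w=(q_ib_i)_{i\in N}$. The best reply to $q$ earns
$\alpha\,\OPT(w)-\sum_i q_ip'_i(b)\ge\alpha\,\OPT(w)-\OPT'(w)\ge0$. By the
minimax theorem, some lottery over $\Omega$ has non-negative expected payoff
against every $i$. Let $f(b)$ be this lottery.
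\end{proof}

\paragraph{A Better Constant.}
For exact maximizers, we can replace the half-value bid by the randomized
deviation of Syrgkanis and Tardos \cite{ST}. We evaluate it by an envelope
argument (cf.~\cite{MS}).

\begin{proposition}\label{prop:e}
In the setting of Theorem~\ref{thm:main}, $M$ is
$((1-1/e)\lambda/\alpha,\mu)$-smooth.
\end{proposition}

\begin{proof}
Put $\tau=1-1/e$. Agent $i$ bids $\theta v_i$, where $\theta$ has density
$1/(1-\theta)$ on $[0,\tau]$. Let $B=\sum_{j\ne i}b_j$,
$x_\theta=f'(\theta v_i,b_{-i})$, and
$W(\theta)=\max_{x\in\Omega'}(\theta v_i(x)+B(x))$. The function $W$ is convex
and Lipschitz on $[0,1]$, and it has a supporting line of slope $v_i(x_\theta)$
at $\theta$. So its derivative is $v_i(x_\theta)$ almost everywhere. For
$\theta>0$, the agent's utility is $(1-\theta)/\theta$ times her payment, and by
\eqref{eq:pay} it is at least $(1-\theta)v_i(x_\theta)/\alpha$. Hence
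\[
  \alpha\,\Ex{u_i((\theta v_i,b_{-i}),v_i)}
  \;\ge\;\int_0^\tau v_i(x_\theta)\,d\theta\;=\;W(\tau)-W(0).
\]
For any bid $c_i$ and $y=f'(c_i,b_{-i})$, we have
$W(\tau)\ge\tau v_i(y)+B(y)$ and
$W(0)\le\max_{\Omega'}(c_i+B)=c_i(y)+B(y)$. So
$W(\tau)-W(0)\ge u'_i((c_i,b_{-i}),\tau v_i)$. Smoothness of $M'$ for valuations
$\tau v$ and bids $b$, followed by \eqref{eq:pay}, now yields
\[
  \alpha\sum_{i\in N}\Ex{u_i((\theta v_i,b_{-i}),v_i)}
  \;\ge\;\tau\lambda\,\OPT(v)-\alpha\mu\sum_{i\in N}p_i(b).\qedhere
\]
\end{proof}

\section{Discussion}

Beyond smoothness of the relaxation, the relax-and-round theorem rests on two
facts. The relaxed outcome rule is weakly monotone, and rounding preserves each
agent's payment up to a factor $\alpha$. Exact optimization and obliviousness are
convenient ways of securing them.

We leave two questions open. The first is whether the remaining factor $1-1/e$ in
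Proposition~\ref{prop:e} is necessary. The second is whether efficient rounding
schemes that read the bids and satisfy \eqref{eq:pay} can improve the bounds for
the applications in \cite{DKT}.

\end{document}
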